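# The Plateau problem at infinity for horizontal ends in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet proved that a polygon bounding an immersed polygonal disk is the flux polygon of an Alexandrov-embedded $r$-noid of genus one. We prove this in every genus. Hence any nonzero vectors that sum to zero and span a plane are the fluxes of Alexandrov-embedded $r$-noids of all genera. For polygons in general position we also obtain a necessary and sufficient condition, which is new already in genus one.

## 1. Introduction

An *$r$-noid* is a complete connected orientable immersed minimal surface $M$ in $\mathbb R^3=\mathbb C\times\mathbb R$ with finite total curvature and $r$ embedded ends. Conformally $M=\overline M\setminus\{p_1,\dots,p_r\}$, with $\overline M$ compact of some genus $g$. The *flux* of an end is the integral, over a loop around it, of the unit conormal pointing towards the end. The fluxes sum to zero. The Plateau problem at infinity asks for an $r$-noid with given fluxes and genus.

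The surface is *Alexandrov-embedded* if $\overline M$ bounds a compact 3-manifold to which, minus the $p_i$, the immersion extends as a proper local diffeomorphism. We use the following result of Cosín and Ros [CR] (see also [M2, §1.2]).

**(CR)** An $r$-noid with nonzero horizontal fluxes is Alexandrov-embedded if and only if it is *strongly symmetric*. This means that, after a vertical translation, reflection in $\{x_3=0\}$ is induced by an involution of $M$ with fixed set $\{x_3=0\}$, and the normal points strictly upwards on $M^+=\{x_3>0\}$. The involution fixes each $p_i$.

We say that such a surface is of **type I** if the fixed set in $\overline M$ consists of $g+1$ circles, one of which contains all the $p_i$. This is automatic for $g=0$ and is Mazet's definition for $g=1$. Number the ends along the oriented boundary of $M^+$, and let $2v_i$ be their fluxes. Then $V=(v_1,\dots,v_r)$ is the **flux polygon**. Polygons below have $r\ge3$ nonzero edges.

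A **polygonal disk bounded by $V$** is a closed disk $P$ with a flat metric and an orientation-preserving developing map $Y:P\to\mathbb C$. Its oriented boundary consists of straight edges $E_i=[P_i,P_{i+1}]$ with $Y(P_{i+1})-Y(P_i)=v_i$, meeting at arbitrary positive angles. We allow finitely many interior **branch points**, that is, cone points of angle $2\pi q$ with $q\ge2$ an integer. They are counted without multiplicity. If there are none, $P$ is *immersed*.

### Previous results

* In genus zero, $V$ is a flux polygon if and only if it bounds an immersed polygonal disk ([CR]; another proof is in [M1]). Without Alexandrov-embeddedness, Kato, Umehara and Yamada [KUY] realized almost all flux data in genus zero.
* Mazet [M2] proved that bounding an immersed polygonal disk is sufficient in genus one. He showed that bounding a disk with at most one branch point is necessary for type I, and sufficient under a rotational symmetry assumption. Kato and Muroya [KM] later reduced the general genus one problem to equations on the Weierstrass data, obtaining new families and obstructions.
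* For $g\ge2$ I know only of special families, such as the symmetric ones in [BR, R], and of no theorem prescribing general coplanar fluxes. Berglund and Rossman [BR] asked whether more than one handle can be added to the Jorge–Meeks $r$-noid. They reported numerical evidence of Traizet for genus $r$.

### New results

**Theorem A.** *If $V$ bounds an immersed polygonal disk, then for every $g\ge0$ it is the flux polygon of an Alexandrov-embedded $r$-noid of type I and genus $g$.*

**Corollary B.** *A list of $r$ nonzero coplanar vectors with sum zero is the list of fluxes of an Alexandrov-embedded $r$-noid of genus $g$ if and only if the vectors are not all parallel or $(r,g)=(2,0)$.*

*Proof.* If the vectors are not all parallel, order them by argument. They form a convex polygon, and Theorem A applies. If they are all parallel, (CR) shows that every plane containing the axis of an end is a plane of symmetry. The surface is then a catenoid. ∎

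A polygon is in *general position* if each of its multiple points is a transversal crossing of exactly two edges at interior points.

**Theorem C.** *Let $V$ be in general position and $g\ge0$. Then $V$ is the flux polygon of an Alexandrov-embedded $r$-noid of type I and genus $g$ if and only if it bounds a polygonal disk with at most $g$ branch points. The "only if" part holds for all polygons.*

The proof reduces existence to finding a zero of a period field on a configuration space. For an immersed disk and unordered configurations, we show that its total index is $(-1)^g\binom{g+r-2}{g}$. For $g=1$ this is Mazet's degree $-(r-1)$.

The domain with half-strips and the use of degree come from [CR, M1, M2]. Adding handles through point singularities of maximal graphs follows Mazet and Traizet [MT]. The main new tool is the estimate of Section 4, a relative of the helicoidal comparison in [BR]. It controls all simultaneous collisions of handles, and lets us deform the period field to the field of Stieltjes' electrostatic problem.

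## 2. A Dirichlet problem

Fix a polygonal disk $P$ and distinct interior points $Q_1,\dots,Q_g$ that include all branch points. Put $a_i=|v_i|$, and let $\nu_i=-\mathrm i v_i/a_i$ be the outer normal of $E_i$. Glue to $E_i$ the half-strip $S_i=[0,a_i]\times[0,\infty)$, with coordinates $(s,t)$ and
$$Y=Y(P_i)+s\,v_i/a_i+t\,\nu_i .$$
The resulting surface $\Omega$ is bounded by $2r$ rays. Extend $t$ by zero on $P$, and put
$$Z=\{P_1,\dots,P_r,Q_1,\dots,Q_g\},\qquad U=\operatorname{int}\Omega\setminus Z .$$

The surface $\Omega$ is simply connected and has no interior cone angle below $2\pi$. So it is CAT(0) in its length metric $d$. Geodesics are unique and bend only at points of $Z$. A *segment* is a path that $Y$ maps isometrically onto a straight segment; it is a geodesic.

We seek a function $h$ with $|\nabla h|<1$ on $U$ such that
$$\operatorname{div}\frac{\nabla h}{W}=0\ \text{ on }U,\qquad W=\sqrt{1-|\nabla h|^2},\tag{1}$$
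$$t\le h\le d(\cdot,Z)\ \text{ on }\Omega .\tag{2}$$
With $\hat s=\min(s,a_i-s)$, condition (2) gives
$$0\le h-t\le \hat s^2/(2t)\quad\text{in }S_i.\tag{3}$$
Thus $h-t\to0$ along every sequence that leaves all compact subsets of $U$.

Equation (1) says that $du=(h_x\,dy-h_y\,dx)/W$ is closed. Its local primitives $u$ are minimal graphs with unit normal $(h_y,-h_x,W)$. Call a segment *light* if $h$ increases along it with slope one. We use three known facts.

**(F1)** A minimal graph over a disk of radius $R$ satisfies $|K|\le C/(R^2(1+|\nabla u|^2))$ at the centre [H, FO]. Hence a solution of (1) on that disk satisfies $|\nabla^2h|+|\nabla W|\le C/R$ at the centre. So a locally uniform limit of solutions is a $C^1_{\rm loc}$ limit, and its $W$ is locally Lipschitz. Where $W>0$, it is a solution and the convergence is smooth.

**(F2)** If $h_n$ solve (1) on a disk and $\nabla h_n(x)$ tends to a unit vector $e$, then $\nabla h_n\to e$ along the whole chord through $x$ in direction $e$. This is the line of divergence theorem [M1, §3], stated for $h$.

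**(F3)** Suppose $h$ maximizes $\int W$ among 1-Lipschitz functions on a disk with given boundary values. Then every light segment extends to a light chord. If there is none, $h$ is a smooth solution of (1) [BS, Theorems 3.2 and 4.1].

**Lemma 1.** *Problem (1)–(2) has a unique solution, and it is positive on $U$. If solutions of (1) on open sets exhausting $U$ converge locally uniformly to a function satisfying (2), then the limit is this solution and the convergence is smooth.*

*Proof.* Uniqueness and positivity follow from the maximum principle.

If a 1-Lipschitz function satisfies (2), no light segment in $U$ can leave all compact subsets of $U$ in both directions. Indeed, $h-t$ would be nondecreasing along it and tend to $0$ at both ends. Then $t$ would have slope one, so the segment would lie on a line $s=\mathrm{const}\in(0,a_i)$ of some $S_i$. Its lower end would be a point of $U$, a contradiction. With (F1) and (F2), this proves the convergence statement.

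For existence, maximize $\int W$ on $\{t\le T\}$ among 1-Lipschitz functions equal to $t$ on the boundary and on $Z$. The function $t$ is admissible, and a maximizer $h_T$ exists by compactness and concavity. Apply (F3) on small disks and the preceding argument on $U\cap\{t<T\}$. This shows that $h_T$ solves (1) there. The maximum principle gives $h_T\ge0$, and the Lipschitz condition then gives (2). Let $T\to\infty$ along a subsequence. ∎

## 3. Conformal structure and periods

Give $U$ the conformal structure of $|dY|^2-dh^2$. Then $Y$ and $h$ are harmonic, and the Weierstrass representation reads
$$G=\frac{h_x-\mathrm i h_y}{1+W},\qquad dY=\omega+\overline{G^2\omega},\qquad dw:=dh+\mathrm i\,du=2G\omega .\tag{4}$$
Here $G$ is holomorphic with $|G|<1$, and $\omega=\partial Y$ is holomorphic and nowhere zero.

**Proposition 2.** *The surface $U$ is the interior of a compact bordered Riemann surface $\Sigma$ of genus zero, with boundary circles $\gamma_0,\dots,\gamma_g$. There are distinct points $p_1,\dots,p_r$, in this order on $\gamma_0$, with the following properties.*

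1. *The inclusion $U\to\Omega$ extends continuously to $\Sigma'=\Sigma\setminus\{p_1,\dots,p_r\}$. It sends $\gamma_j$ to $Q_j$ for $j\ge1$, and the arc $(p_{i-1},p_i)$ to $P_i$.*
2. *Points of $U$ near $p_i$ lie in $S_i\setminus P$. In a suitable coordinate $z$ at $p_i$, with $\operatorname{Im}z\ge0$,*
$$h=\operatorname{Im}(-1/z),\qquad Y=Y(P_{i+1})-\frac{v_i}{\pi}\arg z+\nu_i h+O(\operatorname{Im}z).\tag{5}$$

*Proof.* By Koebe's theorem, $U$ is conformal to a circle domain. No boundary component is a point. Indeed, a positive harmonic function has positive lower limit at a puncture, whereas $h$ has lower limit zero at every end of $U$. This defines $\Sigma$, with $\gamma_j$ corresponding to $Q_j$ for $j\ge1$.

Consider the decreasing connected open sets $\Delta_N=\{t>N\hat s>0\}\subset S_i$. Interpolating between (3) and (F1) gives $|\nabla h-\nu_i|\le CN^{-1/2}$ on $\Delta_N$. Hence $G\to\bar\nu_i$ uniformly on $\Delta_N$ as $N\to\infty$.

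Koebe's lemma says that a bounded holomorphic function is constant if it tends uniformly to a constant on arcs that approach the boundary and have diameters bounded below. Since $|G|<1$, the sets $\Delta_N$ must therefore shrink in $\Sigma$ to a point $p_i\in\gamma_0$.

Fix $N$ and remove the $r$ sets $\Delta_N$ from $U$. The remainder has compact closure in $\Omega$, meeting $\partial\Omega$ only at vertices. So at any point of $\gamma_0$ other than the $p_i$, the cluster set of $U\to\Omega$ consists of vertices. Being connected, it is a single vertex. This gives the continuous extension, constant on each arc.

Near $p_i$, the positive harmonic function $h$ is unbounded and vanishes on the punctured boundary. It is therefore a positive multiple of the Poisson kernel plus a regular term. We can choose $z$ with $h=\operatorname{Im}(-1/z)$. For large $T$, the part of $\{h>T\}$ near $p_i$ is connected, meets $S_i$, and misses $P$. Hence the $p_i$ are distinct, and this part is $\{h>T\}\cap S_i$.

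Let $y_\pm$ be the values of $Y$ for $\pm z>0$. Since $|Y|\le h+C$, subtracting the jump and reflecting gives
$$Y=y_+-\frac{y_+-y_-}{\pi}\arg z+c\,h+O(\operatorname{Im}z).$$
By (3), as $h\to\infty$ in $S_i$, the function $Y-\nu_ih$ stays bounded and has cluster set $Y(E_i)$. Thus $c=\nu_i$ and $[y_-,y_+]=Y(E_i)$. Since $Y$ preserves orientation, $y_+-y_-=v_i$. This proves (5).

Finally, (5) gives $\langle Y-Y(P_i),\nu_i\rangle=h\,(1+O(|z|^2))>0$. So a small half-disk at $p_i$ misses $E_i$ and lies in $S_i\setminus P$. The arcs before and after $p_i$ therefore correspond to $P_i$ and $P_{i+1}$. ∎

The functions $h$ and $Y$ extend by reflection across $\partial\Sigma'$. On this boundary $\partial h\ne0$ by Hopf's lemma, and $|\partial Y|=|\partial\bar Y|$ because $Y$ is locally constant. Since $\partial Y\,\partial\bar Y=(\partial h)^2$, we get $\omega\ne0$ and $|G|=1$ there.

The form $dw$ extends to the double of $\Sigma$, which has genus $g$, with $r$ double poles. So it has $g+r-1$ zeros in $U$, and the metric $|dw|$ is complete on $\Sigma'$.

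Where $G\ne0$, use $w=h+\mathrm iu$ as a coordinate and write $G=e^{-\lambda-\mathrm i\beta}$. By (4),
$$\partial_hY=e^{\mathrm i\beta}\cosh\lambda .\tag{6}$$
Near the boundary, $\lambda$ is odd and $\beta$ is even in $h$. On the boundary, $\kappa:=\partial_u\beta=\partial_h\lambda>0$ by Hopf's lemma. Along a line $u=\mathrm{const}$ issuing from a boundary point over $A\in Z$, we obtain
$$Y-Y(A)=he^{\mathrm i\beta}+O(h^3),\qquad |Y-Y(A)|^2=h^2+\tfrac13\kappa^2h^4+O(h^6).\tag{7}$$
Thus the polar angle at $A$ extends to the boundary, where it equals $\beta$. In particular, $\beta$ identifies $\gamma_j$ with the circle of directions at $Q_j$. Put $\rho_j(\beta)=1/\kappa$ and
$$m_j=\int_{\gamma_j}du=\int\rho_j\,d\beta,\qquad \Phi_j=\int e^{\mathrm i\beta}\rho_j(\beta)\,d\beta=-2\mathrm i\int_{\gamma_j}\omega .\tag{8}$$

**Proposition 3.** *If $\Phi_1=\dots=\Phi_g=0$, then $V$ is the flux polygon of an Alexandrov-embedded $r$-noid of type I and genus $g$.*

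*Proof.* The closed form $dX=\mathrm i(\omega-\overline{G^2\omega})$ has period $-\Phi_j$ on $\gamma_j$, so $X$ is single valued. The map $(X,h)$ is harmonic and conformal, with metric $(1+|G|^2)^2|\omega|^2$.

The harmonic conjugate of $X$ is $Y$, which is locally constant on $\partial\Sigma'$. So we may extend $X$ evenly and $h$ oddly to the double of $\Sigma'$. The resulting minimal immersion has meromorphic Weierstrass forms, with poles of order exactly two at the $p_i$ by (5). Hence it is complete, has finite total curvature, and has embedded ends [JM].

The horizontal flux through the upper half of the $i$-th end is the jump $v_i$ of $Y$. By symmetry the flux of the end is $2v_i$. On $U$ the vertical component of the normal is $(1-|G|^2)/(1+|G|^2)>0$. Now apply (CR). ∎

## 4. A shielding estimate

A point of $Z$ close to $Q_j$ makes $\rho_j$ small on an open half-circle of directions.

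**Lemma 4.** *Suppose a segment in $P$ of length $\ell$ leaves $Q_j$ at an angle $\vartheta<\pi/2$ from the direction $\beta$. Let $D=\operatorname{diam}P$.*

*(a) If the segment meets $Z\setminus\{Q_j\}$, then $\rho_j(\beta)\le \ell/(\pi\cos^2\vartheta)$.*

*(b) In every case, $\rho_j(\beta)\le D^3/(\pi\ell^2\cos^2\vartheta)$.*

*Proof.* (a) Shorten the segment $\sigma$ so that it meets $Z$ exactly at its endpoints. For $x\in\Omega$, let $y=d(x,\sigma)$, and let $p\in[0,\ell]$ be the position of the nearest point of $\sigma$. Both are continuous in $x$, since $\Omega$ is CAT(0). Define
$$H=\sqrt{y^2+(\ell/\pi)^2\sin^2(\pi p/\ell)} .$$
On the Euclidean strip $0<p<\ell$, this function solves (1). Indeed, for $\ell=\pi$ one has $W=\sin^2p/H>0$ and $\nabla H/W=(\cot p,\ y/\sin^2p)$.

We claim that $h\le H$. Since $H\ge y\ge t$, a positive supremum of $h-H$ would be attained on a compact set. Let $x$ belong to that set. The geodesic from $x$ to $\sigma$ avoids $Z$, for otherwise $h(x)\le y\le H(x)$ by (2). So it is a segment perpendicular to $\sigma$ at an interior point, and it meets $\partial\Omega$ at most at $x$. Hence $(p,y)$ are Euclidean coordinates near $x$ (take $y$ signed if $x\in\sigma$), and $H$ solves (1) there.

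The point $x$ is not on a boundary ray, because $h$ has slope one along the ray and $|\nabla H|<1$. By the strong maximum principle, the set of maximum points is then open. This is impossible, since $\Omega$ is connected and noncompact. The claim follows.

Along the line $u=\mathrm{const}$ leaving $Q_j$ in direction $\beta$, (7) now gives
$$0\le H^2-h^2=\tfrac13\Big(\kappa^2-\frac{\pi^2\cos^4\vartheta}{\ell^2}\Big)h^4+O(h^6).$$
This proves (a).

(b) Prolong the segment until it meets $Z\setminus\{Q_j\}$ or ends in the interior of an edge. In the second case, slide its endpoint along the edge, in a direction in which $\langle Y,e^{\mathrm i\beta}\rangle$ does not decrease. Stop when the geodesic from $Q_j$ to the endpoint first meets $Z\setminus\{Q_j\}$; this happens at the latest at a vertex of the edge.

All these geodesics are segments of length at most $D$, whose component along $e^{\mathrm i\beta}$ is at least $\ell\cos\vartheta$. So their angle with $\beta$ stays acute, with cosine at least $\ell\cos\vartheta/D$. Apply (a). ∎

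## 5. Degenerating configurations

### The configuration space

A branch point $B$ of angle $2\pi q$ can be *moved* to lie over $y\in\mathbb C$. Cut along the star formed by the $q$ segments leaving $B$ over $[Y(B),y]$. Reglue so that each of the $q$ sectors at $B$ closes up into a regular point. The $q$ tips then become one point. Locally, this replaces the covering $\zeta^q=Y-Y(B)$ by $\zeta^q=Y-y$.

Let $P$ have branch points $B_1,\dots,B_k$, and put $b_j^0=Y(B_j)$. Call $P$ **trapped** if there are bounded open convex polygons $R_j\ni b_j^0$ and pairwise disjoint compact sets $K_j\subset P$, containing no vertices, such that:

* $Y:K_j\to\overline{R_j}$ is a cyclic covering, totally branched at $B_j$ and unbranched elsewhere;
* every point of $\partial R_j$ has a preimage in $K_j\cap\partial P$.

Every immersed disk is trapped, with $k=0$. This case suffices for Theorem A.

Fix a trapped disk and $g\ge k$, and put $R=\prod R_j$. For $b\in\overline R$, move each $B_j$ within $K_j$ to lie over $b_j$. This gives a surface $\Omega_b$ with the same open half-strips. Let $P_b$ be the set $\{t=0\}$ in it. For $b\in R$, this is a polygonal disk bounded by $V$. If $b_j\in\partial R_j$, the $j$-th branch point lies in the interior of one or more edges $E_i$, and
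$$\langle b_j-b_j^0,\nu_i\rangle>0\quad\text{for each of these edges.}\tag{9}$$
We identify $\Omega_b$ with $\Omega_{b'}$ outside the stars over the segments $[b_j,b_j']$.

Let $\mathcal C$ be the space of tuples $(b;Q_1,\dots,Q_g)$, where $b\in R$, the $Q_j$ are distinct interior points of $P_b$, and $Q_1,\dots,Q_k$ are the branch points. We call the other $Q_j$ *free*. The values $Y(Q_j)$ are local coordinates on $\mathcal C$. In these coordinates $\Phi=(\Phi_1,\dots,\Phi_g)$ is a vector field. It is continuous by Lemma 1, because $\Phi_j$ is a period of $\omega$ on a loop in $U$.

Take a sequence leaving all compact subsets of $\mathcal C$. Passing to a subsequence, assume that $b^n\to b\in\overline R$ and $Q_j^n\to Q_j^\infty\in P_b$. Define $Z^\infty$ and $U^\infty$ from the limit points. We may also assume that $h_n\to h_\infty$ in $C^1_{\rm loc}(U^\infty)$. The limit satisfies (2).

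Moreover $h_\infty>0$ on $U^\infty$. At a zero its gradient would vanish, so it would solve (1) nearby and hence vanish nearby. By connectedness it would vanish identically, contradicting $h_\infty\ge t$.

One of two cases occurs:

* **Edge case:** some $Q_j^\infty$ lies in the interior of an edge. This includes $b\in\partial R$.
* **Collision case:** no $Q_j^\infty$ does, and two points of $Z^n$ have the same limit.

We often omit the index $n$.

### The edge case

**Lemma 5.** *Let $A\in Z^\infty$ lie in the interior of an edge, and let $I=\{j:Q_j^\infty=A\}$. Suppose $\langle\xi,\nu_i\rangle>0$ for every edge $E_i$ through $A$, and $\xi_j^n\to\xi$ for $j\in I$. Then*
$$\sum_{j\in I}\langle\Phi_j,\xi_j^n\rangle\to+\infty .$$

*Proof.* Take a small circle about $A$, and choose $\eta>0$ below the minimum of $h_\infty$ on it. For large $n$, the circle bounds a disk $\mathcal D_n\subset\Omega_{b^n}$ containing exactly the points $Q_j$ with $j\in I$. Stokes' theorem for $(\eta-h_n)^+du_n$ gives
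$$\eta\sum_{j\in I}m_j=\int_{\mathcal D_n\cap\{h_n<\eta\}}\frac{|\nabla h_n|^2}{W_n}.$$
By (2), $h_\infty=t$ on the ray leaving $A$ in direction $\nu_i$ inside $S_i$. Thus $W_\infty=0$ on this ray. Since $W_\infty$ is locally Lipschitz, $1/W_\infty$ is not integrable near any point of the ray. Fatou's lemma gives $\sum_Im_j\to\infty$.

Choose $\epsilon>0$ with $\langle\xi,\nu_i\rangle>\epsilon$ for all edges through $A$. Suppose $e=e^{\mathrm i\beta}$ satisfies $\langle e,\xi\rangle\le\epsilon/2$. The vector $e'=\epsilon e-\xi$ has $\langle e',e\rangle\ge\epsilon/2$, and $\langle e',\nu_i\rangle<0$ for those edges. So a segment leaving $Q_j$ in direction $e'$ can be continued in $P_{b^n}$ for a fixed length. By Lemma 4(b), $\rho_j(\beta)\le C$ for all such $\beta$ and all $j\in I$.

For the other directions, $\langle e,\xi_j^n\rangle\ge\epsilon/4$ when $n$ is large. By (8), the sum in the statement is at least $\frac\epsilon4\sum_Im_j-C$. ∎

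### The collision case

Here $b\in R$. By Lemma 1, $h_\infty$ is the solution for the set $Z^\infty$, and the convergence is smooth on $U^\infty$.

Let $A$ be the limit of at least two points of $Z^n$. Choose one of them as centre $O=O^n$, taking the vertex or branch point if there is one. The others are free points $Q_j$, $j\in I$.

Use polar coordinates about $O$, with $Y-Y(O)=\varrho e^{\mathrm i\theta}$. If $O$ is a vertex of angle $\alpha$, rotate so that $P_b$ is locally $0\le\theta\le\alpha$, and put $\chi(\theta)=2\theta/\alpha-1$. Otherwise put $\chi=0$. Write $Q_j=(\delta_j,\theta_j)$, and set
$$\delta=\max_{j\in I}\delta_j,\qquad \xi_j=\delta_j\,e^{\mathrm i(\theta_j+\epsilon\chi(\theta_j))}.\tag{10}$$
These vectors dilate the cluster. At a vertex they also tilt it slightly towards the edges.

**Lemma 6.** *Along a subsequence, for every sufficiently small fixed $\epsilon>0$, we have $\sum_{j\in I}\langle\Phi_j,\xi_j\rangle>0$ for large $n$.*

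*Proof.* The sum equals $\sum_I\int\langle e^{\mathrm i\beta},\xi_j\rangle\rho_j\,d\beta$. We estimate the negative and positive parts of the integrands. Put $\alpha'=\min(\alpha/4,1)$ at a vertex and $\alpha'=1$ otherwise. Assume $\epsilon\le\min(\alpha',0.1)$.

*Step 1: the negative part is at most $C\epsilon^2\delta+C_\epsilon\delta^2$.*

Take $\beta\in[\theta_j-\pi,\theta_j+\pi]$. If $|\beta-\theta_j|\ge\pi/2+\epsilon/4$, apply Lemma 4(a) to $[Q_j,O]$. It gives $\rho_j\le C_\epsilon\delta$, so these directions contribute at most $C_\epsilon\delta^2$.

The remaining directions with negative integrand lie within $\epsilon$ of $\theta_j\pm\pi/2$. There $|\langle e^{\mathrm i\beta},\xi_j\rangle|\le2\epsilon\delta$. At a vertex, those near $\theta_j-\pi/2$ occur only if $\chi(\theta_j)>-1/4$, that is, $\theta_j>3\alpha/8$. Those near $\theta_j+\pi/2$ occur only if $\theta_j<5\alpha/8$.

In every case, the segment from $Q_j$ in the corresponding direction $\theta_j\pm\alpha'$ stays in $P_{b^n}$ for a fixed length. Its angle with $\beta$ is at most $\pi/2-\alpha'/2$. Lemma 4(b) bounds $\rho_j(\beta)$ independently of $\epsilon$ and $n$. So these directions contribute at most $C\epsilon^2\delta$.

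*Step 2: a boundary chart of fixed size.*

Pass to a subsequence on which $\delta=\delta_{j_*}$ for a fixed $j_*$, and $\theta_{j_*}\to\theta_*$. Points of $P_b$ approaching $A$ in direction $\theta_*$ accumulate at a boundary point of the surface $\Sigma$ associated with $h_\infty$. By Proposition 2(2), it is not one of the $p_i$.

By (7), near this point the coordinate $w$ has an inverse $x_\infty(h,u)$ on a rectangle $[0,\eta]\times[-\eta,\eta]$. For small $\eta$, both $\beta$ and the polar angle are within $0.01$ of $\theta_*$ on this rectangle.

By smooth convergence, there are inverses $x_n$ of $w_n$ on $[\eta/2,\eta]\times[-\eta,\eta]$ converging to $x_\infty$. Continue their lines $u=\mathrm{const}$ downwards. Since $|dw_n|$ is complete, each reaches $h=0$ unless it runs into a zero of $dw_n$. At most $2(g+r-1)$ lines run into zeros. After passing to a subsequence, a fixed open interval $J$ contains none of these exceptional values of $u$.

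Thus $x_n$ extends to $[0,\eta]\times J$, and $G_n\ne0$ there. The harmonic functions $\lambda_n$ are positive, vanish at $h=0$, and converge for $h\ge\eta/2$. By reflection and Harnack's inequality, $\lambda_n+\mathrm i\beta_n$ converges locally uniformly on $(-\eta,\eta)\times J$. By the identity theorem, its limit is $\lambda_\infty+\mathrm i\beta_\infty$. After shrinking $\eta$ and $J$, we have on $[0,\eta]\times J$
$$|\beta_n-\theta_*|\le0.02,\qquad 0\le\lambda_n\le Ch .\tag{11}$$
The interval $J$ does not depend on $\epsilon$ or $n$.

*Step 3: the positive part is at least $\delta|J|/2$.*

The bottom of the rectangle lies over a single point $F\in Z^n$. By (6), $x_n\to x_\infty$, so $F\to A$. Hence $f=Y(F)-Y(O)$ satisfies $|f|\le\delta$. For fixed $u\in J$,
$$Y(x_n(h,u))-Y(O)=f+\int_0^he^{\mathrm i\beta_n}\cosh\lambda_n\,dh' .\tag{12}$$
For $h\ge\sqrt\delta$, the argument of the right side is within $0.03$ of $\theta_*$ modulo $2\pi$. By continuity from $h=\eta$, the polar angle of $x_n(h,u)$ is itself within $0.03$ of $\theta_*$.

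Let $x=x_n(\sqrt\delta,u)$ have polar coordinates $(\varrho,\theta)$. Then $\varrho$ is comparable to $\sqrt\delta$, and $x$ and $Q_{j_*}$ lie in a common thin flat sector. By (2),
$$\sqrt\delta=h_n(x)\le d(x,Q_{j_*})=\varrho-\delta\cos(\theta-\theta_{j_*})+O(\delta^{3/2}).$$
By (11) and (12),
$$\varrho\le\langle f,e^{\mathrm i\theta}\rangle+\sqrt\delta+O(\delta^{3/2}).$$
Together these give $\langle f,e^{\mathrm i\theta}\rangle\ge0.99\,\delta$ for large $n$. So $F=Q_j$ for some $j\in I$. The bottom of the rectangle is an arc of $\gamma_j$ of $u$-length $|J|$. On it,
$$\langle e^{\mathrm i\beta},\xi_j\rangle\ge(0.99-0.05-\epsilon)\,\delta\ge\delta/2 .$$

Combining the steps, the sum is at least $\delta\,(|J|/2-C\epsilon^2-C_\epsilon\delta)$. This is positive for small $\epsilon$ and large $n$. ∎

## 6. The index of the period field

A continuous vector field with compact zero set has a total index. The index is invariant under homotopies with compact zero set, and it vanishes if there are no zeros.

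**Theorem 7.** *Let $P$ be a trapped disk with $k$ branch points, let $g\ge k$, and put $m=g-k$. The zero set of $\Phi$ in $\mathcal C$ is compact, and its total index is*
$$(-1)^m\,m!\binom{g+r-2}{m}\ne0 .$$
*Hence $V$ is the flux polygon of an Alexandrov-embedded $r$-noid of type I and genus $g$.*

*Proof. A model field.* Let $\phi_b$ map $P_b$ conformally onto the closed unit disk, normalized at three vertices. Nearby disks $P_b$ are related by quasiconformal maps with dilatation close to one, equal to the identity away from the branch points. So $\phi_b$ depends continuously on $b\in R$. The same holds for its derivatives in local conformal coordinates, including at the boundary by reflection.

Let $\mathcal A$ be the set of the $r+k$ images of the vertices and branch points. For $j>k$ put $z_j=\phi_b(Q_j)$, and define
$$\mathcal E=\sum_{k<j<l}\log|z_j-z_l|+\sum_{j>k}\sum_{a\in\mathcal A}\log|z_j-a| .$$
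Let $\nabla\mathcal E$ be its gradient in the free coordinates $Y(Q_j)$, at fixed $b$. Define a continuous field $\Phi^0$ by
$$\Phi^0_j=\frac{b_j-b_j^0}{\operatorname{dist}(b_j,\partial R_j)}\quad(j\le k),\qquad (\Phi_j^0)_{j>k}=\frac{\nabla\mathcal E}{1+|\nabla\mathcal E|}.$$

*The linear homotopy from $\Phi$ to $\Phi^0$ has compact zero set.* Take a divergent sequence as in Section 5. It suffices to find, along a subsequence, tangent vectors having positive product with both fields. In each case below, the components outside the cluster $I$ are zero.

(i) Suppose $b_j\in\partial R_j$ for some $j$. Let $A$ be the limit of that branch point. Use the vector $\xi=b_j-b_j^0$ at every point of its cluster. The product with $\Phi$ tends to $+\infty$ by (9) and Lemma 5. So does the product with $\Phi^0$, since the cluster contains just one branch point and the free components of $\Phi^0$ are bounded.

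(ii) Suppose $b\in R$ and a cluster converges to an interior point of $E_i$. Use the vectors corresponding to $\dot z_j=z_j$ for $j\in I$. They tend to a positive multiple of $\nu_i$, so Lemma 5 applies to $\Phi$.

A term of $\mathcal E$ involving two points of the cluster has derivative $1$. For a term involving just one, the derivative tends to $\operatorname{Re}\frac{z}{z-a}$, where $|z|=1$, $|a|\le1$ and $a\neq z$. This is at least $1/2$. So the product with $\Phi^0$ is positive.

(iii) In the collision case, use the vectors (10). Lemma 6 applies to $\Phi$. A conformal coordinate at $O$ is $\zeta=\varrho^\tau e^{\mathrm i\tau\theta}$, where $\tau=\pi/\alpha$ at a vertex and $\tau=1/q$ at an interior point of angle $2\pi q$. In this coordinate the vectors are values of the field
$$\dot\zeta=\tau\zeta e^{\mathrm i\epsilon\chi}.$$
It differs from $\tau\zeta$ by a $C\epsilon$-Lipschitz map.

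Near $O$, the difference $\log|z-z'|-\log|\zeta-\zeta'|$ has uniformly bounded gradient. So each term of $\mathcal E$ involving two points of $\{O\}\cup\{Q_j\}_{j\in I}$ has derivative at least $\tau-C\epsilon-o(1)$. There is at least one such term, and all other terms have derivative $o(1)$. For small $\epsilon$, the product with $\Phi^0$ is positive.

*The index of the model.* Its zeros have $b=b^0$, and the first $k$ components contribute the factor $+1$. The index of a gradient does not depend on the metric. So it remains to compute the index of the gradient of $\mathcal E$ in the variables $z_j$. This is Stieltjes' problem [S, §6.8]; we include the classical count.

Allow the $z_j$ to be any distinct points of $\mathbb C\setminus\mathcal A$. The critical point equations are
$$\sum_y\frac{z_j-y}{|z_j-y|^2}=0,$$
where $y$ runs over $\mathcal A$ and the other $z_l$. So no $z_j$ is an extreme point of the convex hull of all the points. Hence every $z_j$ lies in $\operatorname{conv}\mathcal A\setminus\mathcal A$, which is inside the open unit disk. Enlarging the domain has therefore added no zeros.

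Now move the points of $\mathcal A$ to the real axis, keeping them distinct. The convex hull bound and the computation in (iii), with $\tau=1$ and $\chi=0$, keep the critical set compact. At the end, all critical configurations are real and lie between the extreme points of $\mathcal A$.

Such real configurations form $m!\binom{m+r+k-2}{m}$ convex cells. On each cell, $\mathcal E$ has negative definite Hessian and tends to $-\infty$ at the boundary. So each cell contains exactly one critical point, which is critical in $\mathbb C^m$ by conjugation symmetry. Since $\mathcal E$ is pluriharmonic, its full Hessian there has signature $(m,m)$. Each zero thus has index $(-1)^m$.

This proves the formula. Proposition 3 gives the last assertion. ∎

The case $k=0$ proves **Theorem A**.

## 7. Proof of Theorem C

### Sufficiency

By Theorem 7, it is enough to prove the following.

**Lemma 8.** *Let $V$ be in general position and bound a polygonal disk. Let $k$ be the least number of branch points of such a disk. Then $V$ bounds a trapped disk with $k$ branch points.*

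*Proof.* Take a disk $P$ with $k$ branch points. After moving them slightly, the values $b_j^0$ are distinct and lie off $Y(\partial P)$.

Consider a star at a branch point whose open prongs avoid $\partial P$ and the other branch points. It is embedded, tips included, by uniqueness of geodesics. If no tip is on $\partial P$, moving the branch point along it gives another polygonal disk bounded by $V$. The same holds if exactly one tip is on $\partial P$ and that tip is a vertex. In that case the branch point is absorbed into the vertex.

Let $R_j$ be the set of $y$ for which the closed star at $B_j$ over $[b_j^0,y]$ lies in $\operatorname{int}P$ and avoids the other branch points. This set is open, bounded and star-shaped.

At the end of any ray of $R_j$, some tip is a branch point or lies on $\partial P$. If a tip is a branch point, no tip is on $\partial P$. If a tip is a vertex, general position implies that no other tip is on $\partial P$. In both cases the move would reduce the number of branch points, which is impossible.

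So every obstructing tip meets the interior of an edge, necessarily transversally. For nearby directions, $R_j$ coincides with the intersection of the left half-planes of these edges. Therefore $R_j$ is a convex polygon. Let $K_j$ be the union of the closed stars for $y\in\overline{R_j}$. It has all the required properties, except possibly disjointness.

Suppose $x\in K_j\cap K_l$ with $j\ne l$. Then $x$ is neither a vertex nor a branch point. At most two edges of $V$ pass through $Y(x)$, and they are transversal. Near $Y(x)$, both $R_j$ and $R_l$ contain all points strictly to the left of these edges. Hence the interiors of $K_j$ and $K_l$ meet.

Choose $x$ in both interiors, with $y=Y(x)$ not collinear with $b_j^0$ and $b_l^0$. The stars over $[b_j^0,y]$ and $[b_l^0,y]$ meet only at tips, and they share the tip $x$. Moving first $B_j$ and then $B_l$ over $y$ merges them. This contradicts minimality. ∎

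### Necessity

Here $V$ is arbitrary. The argument extends those given for genus zero in [CR] and genus one in [M2].

Let $(X,h):M\to\mathbb C\times\mathbb R$ be of type I and genus $g$, with flux polygon $V$. Put $U=M^+$, and let $\Sigma$ be its closure in $\overline M$. This is a sphere with $g+1$ holes.

The harmonic conjugate $Y$ of $X$ is locally constant on the symmetry curves. So it has no period on the $g$ boundary circles without ends, and it is single valued. The formulas for $dY$ and $dw$ in (4) hold with $|G|<1$. Thus $Y$ is an orientation-preserving local diffeomorphism on $U$. Give $U$ the flat metric $|dY|^2$; then $|\nabla h|<1$.

Expansion (7) holds as before, with $\kappa>0$. Collapsing each circle without ends therefore gives a cone point whose angle is a positive multiple of $2\pi$. Also collapse each arc $(p_{i-1},p_i)$ to a point $P_i$. It remains to find the half-strips and cut them off.

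At $p_i$ the Weierstrass forms have double poles, and the jump of $Y$ is $v_i$. So (5) holds with some constant $c$ in place of $\nu_i$. The identity $\partial Y\,\partial\bar Y=(\partial h)^2$ gives $|c|=1$ and $c\perp v_i$. Orientation then gives $c=\nu_i$.

Write $Y=Y(P_i)+sv_i/a_i+t\nu_i$ and $z=\varrho e^{\mathrm i\varphi}$. The error term in (5) is $\operatorname{Im}z$ times a smooth function. Hence
$$s=a_i(1-\varphi/\pi)+O(\varrho\sin\varphi),\qquad \frac{\sin(\pi s/a_i)}{t}=\varrho+O(\varrho^2),$$
and both expressions are smooth in $(\varrho,\varphi)$ up to the boundary. By the inverse function theorem, $(s,t)$ identifies a neighbourhood of $p_i$ in $U$ with
$$\{0<s<a_i,\ t>N\sin(\pi s/a_i)\}$$
for some large $N$. Add the two open sides of this region as boundary rays. We have $h=t$ on them, and $h-t\to0$ at infinity. Once this is done at every end, the sets $\{\epsilon\le h\le1/\epsilon\}$ are compact.

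Start with a horizontal segment $t=\mathrm{const}$ high in this region and translate it downwards. Suppose the open segments stay in $U$ for $t>t_0$, where $t_0\ge0$. Along vertical lines, $h-t$ decreases strictly to $0$. So $h>t_0\ge0$ on the interior of the limiting segment, which therefore contains no collapsed point.

If that interior touched a boundary ray, it would lie in the ray, and $h$ would have slope $\pm1$ along it. This is impossible, because $h$ tends to $t_0$ at both ends. So the limiting open segment lies in $U$. The translation therefore continues down to and including $t=0$. It sweeps out a half-strip $S_i$ with base $E_i=[P_i,P_{i+1}]$, which is embedded because $Y$ is injective on it.

No other base $E_l$ meets $S_i\cap\{t>0\}$. Otherwise, following $E_l$ in a direction in which $t$ does not decrease would keep $h$ bounded away from zero, whereas $h$ vanishes at its endpoints. The bases join different pairs of points $P_i$, since $r\geq3$. It follows that the open bases are pairwise disjoint, and so are the open half-strips.

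Removing the half-strips leaves a compact polygonal disk bounded by $V$. Its branch points are among the $g$ collapsed circles. This completes the proof of Theorem C. ∎

## References

[BR] J. Berglund, W. Rossman, *Minimal surfaces with catenoid ends*, Pacific J. Math. 171 (1995); arXiv:0804.4203.

[BS] R. Bartnik, L. Simon, *Spacelike hypersurfaces with prescribed boundary values and mean curvature*, Comm. Math. Phys. 87 (1982), 131–152.

[CR] C. Cosín, A. Ros, *A Plateau problem at infinity for properly immersed minimal surfaces with finite total curvature*, Indiana Univ. Math. J. 50 (2001), 847–879.

[FO] R. Finn, R. Osserman, *On the Gauss curvature of non-parametric minimal surfaces*, J. Analyse Math. 12 (1964), 351–364.

[H] E. Hopf, *On an inequality for minimal surfaces $z=z(x,y)$*, J. Rational Mech. Anal. 2 (1953), 519–522.

[JM] L. P. Jorge, W. H. Meeks III, *The topology of complete minimal surfaces of finite total Gaussian curvature*, Topology 22 (1983), 203–221.

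[KM] S. Kato, H. Muroya, *Minimal surfaces of genus one with catenoidal ends*, Osaka J. Math. 49 (2012), 931–992; Part II, 52 (2015), 307–371.

[KUY] S. Kato, M. Umehara, K. Yamada, *General existence of minimal surfaces of genus zero with catenoidal ends and prescribed flux*, arXiv:dg-ga/9709007.

[M1] L. Mazet, *The Dirichlet problem for minimal surfaces equation and Plateau problem at infinity*, arXiv:math/0303199.

[M2] L. Mazet, *The Plateau problem at infinity for horizontal ends and genus 1*, arXiv:math/0312080.

[MT] L. Mazet, M. Traizet, *A quasi-periodic minimal surface*, arXiv:math/0609489.

[R] W. Rossman, *Minimal surfaces in $\mathbb R^3$ with dihedral symmetry*, arXiv:0804.4205.

[S] G. Szegő, *Orthogonal Polynomials*, AMS Colloquium Publications 23.
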